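\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb{CP}^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The optimal lower bound for the genus of algebraic curves $A(x)-B(y)=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B\in\C(z)$ be such that the curve $A(x)-B(y)=0$ is irreducible of genus $g$ and the Galois closure of $\C(z)/\C(A)$ has genus greater than one. We prove that $\deg B\le 21g+42$, apart from two explicit classes of curves of genus at most one. The bound does not involve $\deg A$ and is attained for every $g\ge0$. We deduce that a single irreducible curve of genus zero with $\deg B>\max\{2\deg A-2,60\}$ forces the Galois closure of $\C(z)/\C(A)$ to have genus zero or one.
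\end{abstract}

\maketitle

\section{Introduction}

For non-constant rational functions $A$ and $B$ with complex coefficients, let
$$\E_{A,B}:\ A(x)-B(y)=0$$
be the curve defined by the numerator of $A(x)-B(y)$. There are two classical reasons to ask when its genus is small. By the Faltings theorem, the genus governs the finiteness of the set of solutions of $A(x)=B(y)$ in a number field. Also, rational parametrizations of $\E_{A,B}$ are solutions of the functional equation $A\circ C=B\circ D$. Throughout the paper we assume that $\E_{A,B}$ is irreducible, and we write
$$n=\deg A,\qquad m=\deg B,\qquad g=g(\E_{A,B}).$$

For polynomials, curves of small genus were studied by Ritt \cite{ritt}, Fried \cite{fr}, Bilu and Tichy \cite{bt}, and Avanzi and Zannier \cite{az1}, \cite{az2}. To describe what is known for rational functions, call $A$ \emph{spherical} if the Galois closure of $\C(z)/\C(A)$ has genus zero, \emph{Euclidean} if it has genus one, and \emph{special} in either case. Pakovich \cite{cur} proved that $A$ is special if and only if it is a \emph{basis of series}, that is, if there are irreducible curves $\E_{A,B}$ of genus zero with $\deg B$ arbitrarily large. The ``if'' part follows from his inequality
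\begin{equation}\label{old}
g>\frac{m-84n+168}{84},
\end{equation}
valid for non-special $A$. It was later extended to maps between arbitrary compact Riemann surfaces \cite{low}, where the constant $84$ is optimal, and analogues for reducible curves were obtained in \cite{tame}, \cite{low}, \cite{fr2}. Irreducible curves of genus zero or one and of sufficiently large degree were analyzed by Kallal, Lipman, and Wang \cite{klw} and by Wang \cite{wang}.

In this paper we find the optimal form of \eqref{old}. It turns out that $84$ can be replaced by $21$, and that the term containing $n$ is needed only for two classes of curves.

\begin{theorem}\label{main}
Let $A$ be a non-special rational function, and let $B$ be a rational function of degree $m$ such that $\E_{A,B}$ is irreducible. Then
\begin{equation}\label{new}
g(\E_{A,B})\ge\frac{m-42}{21},
\end{equation}
unless one of the following holds.
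\begin{enumerate}
\item[(i)] The function $B$ is spherical, and the Galois closure of $\C(\E_{A,B})/\C(x)$ has genus zero or one.
\item[(ii)] Up to a change $(A,B)\to(\eta\circ A\circ\eta_1,\eta\circ B\circ\eta_2)$ by M\"obius transformations,
$$A=z^a(z-1)^b,\qquad B=\lambda z^a(z-1)^b,$$
where $a,b$ are coprime positive integers and $\lambda\ne0,1$.
\end{enumerate}
Moreover, for every $g\ge0$ there are non-special $A$ and $B$ such that $\E_{A,B}$ is irreducible of genus $g$ and \eqref{new} is an equality.
\end{theorem}

The curves in (i) have genus at most one and those in (ii) have genus zero. Thus \eqref{new} has no exceptions when $g\ge2$. Both classes are familiar. A spherical function of degree greater than $42$ is, up to M\"obius transformations, $z^m$, the Chebyshev polynomial $T_m$, $\frac12(z^{m/2}+z^{-m/2})$, or Klein's icosahedral function of degree $60$. The second condition in (i) is an explicit restriction on the ramification of $A$ over at most three points; in the notation of Section 2 it reads $\chi(A^*\OO^B)\ge0$. For the curves in (ii), see \cite{az2}.

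In particular, if $\E_{A,B}$ has genus zero and $\max\{n,m\}>42$, then either one of $A,B$ is special or (ii) holds, and the number $42$ is best possible. In comparison with \cite{klw} and \cite{wang}, Theorem \ref{main} treats all genera and gives the exact threshold for each of them. It also yields the following sharp version of the description of bases of series.

\begin{theorem}\label{series}
A rational function $A$ of degree $n$ is special, and hence is a basis of series, as soon as there is one irreducible curve $\E_{A,B}$ of genus zero with
$$\deg B>\max\{2n-2,\,60\}.$$
Neither $2n-2$ nor $60$ can be decreased.
\end{theorem}

Like \cite{cur}, we use Riemann surface orbifolds and their pullbacks, which were applied to functional equations in \cite{semi}. The main new device is to attach to $B$ not one orbifold but $m$ of them, in such a way that the genus formula of \cite{fr} becomes a sum of Euler characteristics. If \eqref{new} fails, one of these orbifolds violates a certain linear inequality, and for indecomposable $A$ this leaves only three types of ramification. For decomposable $A$ we count fixed points of permutations, a standard method in the study of monodromy groups (see \cite{gt}).

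In the second section we fix notation and prove some estimates for fiber products and special functions. The third section contains the proof of inequality \eqref{new}, and the fourth the proof of the first assertion of Theorem \ref{series}. In the fifth section we construct examples showing that both theorems are sharp.

\section{Fiber products, orbifolds, and special functions}

We refer to \cite[Section 2]{cur} for the standard facts recalled here. An orbifold $\OO=(S,\nu)$ is a compact Riemann surface $S$ with a function $\nu:S\to\mathbb N$ equal to $1$ outside a finite set of \emph{cone points}. We call $\nu(c)$ the \emph{index} of $c$, and the list of indices of the cone points the \emph{signature}. We put
$$\chi(\OO)=\chi(S)-\sum_c\Big(1-\frac1{\nu(c)}\Big).$$
We say that $(S,\nu')$ \emph{divides} $(S,\nu)$ if $\nu'(c)\mid\nu(c)$ for all $c$.

Let $S=\PP$. If $\chi(\OO)>0$, then $\OO$ has at most two cone points or has signature $(2,2,j)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. If $\chi(\OO)=0$, the signature is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$. The signatures with $0<-\chi(\OO)<2/21$ are
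\begin{equation}\label{list}
(2,3,j),\ \ 7\le j\le13,\qquad (2,4,5),\qquad (2,4,6),\qquad (3,3,4),
\end{equation}
with $-\chi(\OO)$ equal to $1/6-1/j$, $1/20$, $1/12$, $1/12$ respectively. The three smallest values are $1/42$, $1/24$, $1/20$.

For a permutation $\rho$ of $N$ points, $\supp\rho$ is the set of moved points, and $\ind\rho$ is $N$ minus the number of cycles. By the orbit counting lemma,
\begin{equation}\label{burn}
\ind\rho=\frac1{\ord\rho}\sum_{\tau\in\langle\rho\rangle}|\supp\tau|.
\end{equation}

Let $f$ be a holomorphic map of degree $N$ between compact Riemann surfaces, and let $\sigma_c$ be its local monodromy permutation at $c$. Then
\begin{equation}\label{ind}
\ind\sigma_c^b=\sum_{x\in f^{-1}(c)}\big(\deg_xf-\gcd(\deg_xf,b)\big).
\end{equation}
We often use that each non-zero term here is at least $\frac12\deg_xf$. Define the orbifold $\OO^f$ by $\nu(c)=\ord\sigma_c$. If $G$ is the monodromy group of $f$ and $\tilde g$ is the genus of its Galois closure, then
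\begin{equation}\label{gal}
2-2\tilde g=|G|\,\chi(\OO^f).
\end{equation}
So a rational function $A$ is special if and only if $\chi(\OO^A)\ge0$.

The \emph{pullback} $f^*\OO$ of an orbifold $\OO$ has index $\nu(f(x))/\gcd(\nu(f(x)),\deg_xf)$ at $x$. Clearly $(f\circ h)^*\OO=h^*f^*\OO$. The Riemann--Hurwitz formula and \eqref{ind} give
\begin{equation}\label{R}
R_f(\OO):=N\chi(\OO)-\chi(f^*\OO)=\sum_c\frac{\ind\sigma_c^{\nu(c)}}{\nu(c)}\ \ge0,
\end{equation}
with equality if and only if $\OO^f$ divides $\OO$. If $\nu\in\{1,2,3,4,6\}$ and $a\nmid\nu$, then $a-\gcd(a,\nu)\ge\nu/3$. Therefore
\begin{equation}\label{third}
R_A(\OO)\ge\frac13\qquad\text{if $A$ is non-special and $\chi(\OO)=0$.}
\end{equation}

Let $P$ be a rational function of degree $N\ge2$. By an \emph{inertia element} of $P$ we mean a non-identity power of one of its local monodromy permutations $\sigma_c$. Let $\mu(P)\ge2$ be the least number of points moved by an inertia element.

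Suppose that the fiber product $E$ of $P$ and a holomorphic map $F:S\to\PP$ is irreducible of genus $g$. The projection $q:E\to S$ has degree $N$. Its monodromy group is a subgroup of that of $P$, and its local monodromy at $y$ is conjugate to $\rho_y=\sigma_{F(y)}^{\deg_yF}$. Hence
\begin{equation}\label{RH}
\OO^q=F^*\OO^P,\qquad 2g-2+N\chi(S)=\sum_{y\in S}\ind\rho_y.
\end{equation}
By \eqref{burn}, $\ind\rho_y\ge\mu(P)(1-1/\ord\rho_y)$, and so
\begin{equation}\label{mu}
2g-2\ge-(N-\mu(P))\chi(S)-\mu(P)\chi(F^*\OO^P).
\end{equation}

\begin{lemma}\label{easy}
Let $A$ be a non-special rational function of degree $n$. Put $\mu=\mu(A)$ and $\delta=-\chi(\OO^A)$. Then $\mu\delta\ge2/21$.

Further, let $F:S\to\PP$ be a map of degree $m$ whose fiber product with $A$ is irreducible of genus $g$. If $g(S)\ge1$, or $n\le5$, or $\OO^A$ has signature $(2,3,7)$, then $m\le21g+42$.
\end{lemma}

\begin{proof}
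The first claim is clear unless the signature is $(2,3,7)$ or $(2,3,8)$. In the case $(2,3,8)$ we have $n\ge8$ and need $\mu\ge3$. An inertia transposition could only be the local monodromy at the point of index $2$. Then $2n-2\le1+2n/3+7n/8$, which is false for $n\ge8$.

In the case $(2,3,7)$ we have $n\ge7$. Let $e_2,e_3,e_7$ be the numbers of fixed points of the three local monodromies, and let $e=n-\mu$ be the largest of them. The Riemann--Hurwitz formula reads
$$21e_2+28e_3+36e_7=84+n.$$
Thus $e\le\lfloor4+n/21\rfloor$, which is at most $(n+2)/3$ for $n\ge10$. For $7\le n\le9$ the equation has no solution with $e=4$, so again $e\le(n+2)/3$. Hence $\mu\ge2(n-1)/3\ge4$. This proves the first claim.

By \eqref{R} and \eqref{mu},
\begin{equation}\label{mu2}
2g-2\ge-(n-\mu)\chi(S)+\mu\delta m.
\end{equation}
This settles the case $g(S)\ge1$. If $S=\PP$, it can be written as
$$2g\ge\mu\delta(m-42)+2(21\mu\delta+\mu-n+1).$$
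The last bracket is non-negative if $n\le5$, and also if $\delta=1/42$ and $\mu\ge2(n-1)/3$. We may assume $m>42$, so the second claim follows from the first.
\end{proof}

We need some information on special functions; see \cite{gen} for their full description. For $P$ of degree $N\ge2$, put
$$k(P)=\frac{2N-2}{\mu(P)}.$$

\begin{lemma}\label{sph}
Let $P$ be spherical with monodromy group $G$. Then $k(P)\le5/2$, with the following exceptions: $k(P)=3$ if $N=4$ and $G$ is $S_4$ or dihedral of order $8$; $k(P)\le11/4$ if $N=12$ and $G=S_4$; and $k(P)=8/3$ if $N=5$ and $G=A_5$. If $\OO^P$ has signature $(2,2,j)$ with $j$ odd, then $k(P)\le2$.
\end{lemma}

\begin{proof}
The group $G$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$, according as the signature is $(j,j)$, $(2,2,j)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. If $G$ acts regularly, then $k(P)=2-2/N$. A faithful transitive non-regular action of the dihedral group of order $2j$ has degree $j$, and its non-identity elements fix at most two points, and at most one for odd $j$. For the remaining faithful transitive actions, the number of fixed points of a non-identity element is bounded as follows:
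$$
\begin{array}{c|cc|cccc|ccccccc}
G&\multicolumn{2}{c|}{A_4}&\multicolumn{4}{c|}{S_4}&\multicolumn{7}{c}{A_5}\\ \hline
N&4&6&4&6&8&12&5&6&10&12&15&20&30\\
\text{bound}&1&2&2&2&2&4&2&2&2&2&3&2&2
\end{array}
$$
The lemma follows.
\end{proof}

\begin{lemma}\label{euc}
Let $P$ be Euclidean.
\begin{enumerate}
\item[(a)] There is a decomposition $P=P_0\circ P_1$ with $\deg P_0\le3$ such that, if $\deg P_1>4$, then $\OO^{P_1}=P_0^*\OO^P$ and $\mu(P_1)\ge\deg P_1-4$.
\item[(b)] Either $k(P)<4$, or $k(P)=5$, $N=6$, the signature is $(2,3,6)$, and $P$ is totally ramified over the point of index $6$.
\item[(c)] If $P$ has an unramified point over a point of index $6$, then $k(P)<3$.
\item[(d)] If $P$ is indecomposable, then every inertia element fixes at most one point.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $P:P^*\OO^P\to\OO^P$ is a covering of orbifolds. It therefore has the form $\C/\Gamma_1\to\C/\Gamma$ for crystallographic groups $\Gamma_1\subset\Gamma$. Let $L_1\subset L$ be their translation lattices, and $M_1\mid M$ the orders of their groups of linear parts. Here $M\in\{2,3,4,6\}$, and $M_1\ge2$ because $\C/\Gamma_1$ is a sphere. The group $\Gamma_0=L\Gamma_1$ is normal in $\Gamma$, with cyclic quotient of order $M/M_1\le3$. It defines a decomposition $P=P_0\circ P_1$.

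The generic fiber of $P$ splits into $M/M_1$ blocks, each of which can be identified with $L/L_1$. Inertia elements are induced by rotations. A rotation outside $\Gamma_0$ moves every block. A rotation in $\Gamma_0$ with linear part $\varepsilon\ne1$ acts on each block by a map $z\mapsto\varepsilon z+z_0$. Its fixed points in a block, if there are any, form a coset of the kernel $K$ of $\varepsilon-1$ on $L/L_1$. Since $|K|\le|L/(\varepsilon-1)L|\le4$, we obtain (a).

Suppose that an inertia element $\rho$ moves fewer than $N/2$ points. Then $K=L/L_1$, so $\rho$ acts on each block by a translation. Hence there are three blocks, and $\rho$ is trivial on exactly two of them. Thus $M=6$ and $M_1=2$. The local monodromies at the points of indices $3$ and $6$ permute the blocks cyclically, so they do not commute with $\rho$. Consequently $\rho$ is the local monodromy at the point of index $2$. Its fixed points correspond to cone points of $\C/\Gamma_1$, of which there are four. So the blocks have size two and $\rho$ is a transposition. The Riemann--Hurwitz formula now gives (b).

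In case (c) we have $M_1=6$, so there is one block, and $K$ is a $\mathbb Z[e^{\pi i/3}]$-submodule of $L/L_1$. A proper submodule has index at least $3$, while a non-trivial translation has no fixed points. Hence $\mu(P)\ge2N/3$.

In case (d) there is again one block, because $P_0$ is spherical. The cosets of $K$ are permuted by the monodromy group, which is primitive. So $K$ is trivial or equals $L/L_1$, and (d) follows.
\end{proof}

\begin{lemma}\label{prim}
Let $P$ be special and indecomposable. Then no index of $\OO^P$ is divisible by $8$ or $9$. Every inertia element moves at least $N-1$ points, except possibly for transpositions when the signature is $(2,3,4)$ and $N=4$, and elements of order $2$ or $3$ when the signature is $(2,3,5)$.
\end{lemma}

\begin{proof}
For Euclidean $P$ use Lemma \ref{euc}(d). For spherical $P$, the primitive monodromy groups are the cyclic and dihedral groups of prime degree, $A_4$ and $S_4$ of degree $4$, and $A_5$ of degree $5$, $6$, or $10$.
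\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $A$ is non-special, $\E_{A,B}$ is irreducible, $\sigma_c$ is the local monodromy of $A$ at $c$, and $b_y=\deg_yB$.

\subsection{The case where $B$ is special}

\begin{proposition}\label{Bspecial}
If $B$ is special and $m>21g+42$, then condition \textup{(i)} holds.
\end{proposition}

\begin{proof}
Suppose that $B$ is Euclidean. Write $B=P_0\circ P_1$ as in Lemma \ref{euc}(a), and put $j=\deg P_0\le3$. Let $S$ be the fiber product of $A$ and $P_0$, with projections $p_0$ and $F$ satisfying $A\circ p_0=P_0\circ F$. By \eqref{R} and \eqref{third},
$$\chi(F^*\OO^{P_1})=\chi(p_0^*A^*\OO^B)\le j\chi(A^*\OO^B)\le-j/3.$$
The curve $\E_{A,B}$ is the fiber product of $P_1$ and $F$. So \eqref{mu} gives
$$2g-2\ge-8+(m/j-4)j/3\ge m/3-12,$$
contrary to $m>21g+42$.

Thus $B$ is spherical. Since $m>42$, either $B$ is a Galois covering of degree $60$, or its monodromy group is cyclic or dihedral. In the first case $g=0$ and $\C(\E_{A,B})/\C(x)$ is Galois, so (i) holds.

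In the second case $\mu(B)\ge m-2$. Let $G$ and $\tilde g$ be the group and the genus of the Galois closure of $\C(\E_{A,B})/\C(x)$, and suppose that $\tilde g\ge2$. By Wiman's theorem (see \cite{har}), an automorphism of a compact Riemann surface of genus $\tilde g\ge2$ has order at most $4\tilde g+2$. As $G$ has a cyclic subgroup of index at most two, $|G|\le8\tilde g+4\le20(\tilde g-1)$. Hence $\chi(A^*\OO^B)\le-1/10$ by \eqref{gal} and \eqref{RH}. Now \eqref{mu} gives $2g-2\ge-4+(m-2)/10$, that is, $m\le20g+22$. This is a contradiction.
\end{proof}

\subsection{Compositions of special functions}

\begin{proposition}\label{comp}
Suppose that $A=A_1\circ A_2$, where $A_1$ and $A_2$ are special functions of degrees $n_1,n_2\ge2$ and $A_2$ is indecomposable. Then $m\le21g+42$.
\end{proposition}

\begin{proof}
Let $\OO=\OO^A$ and $\OO'=\OO^{A_1}$, with index functions $\nu$ and $\nu'$, and put $\delta=-\chi(\OO)$. The generic fiber of $A$ splits into $n_1$ blocks of size $n_2$. We write $\bar\rho$ for the action of $\rho$ on the set of blocks. Since $\OO'$ is a proper divisor of $\OO$, there are inertia elements $\rho$ with $\bar\rho=1$. Let $\mu_2$ be the least number of points moved by such an element, and put
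$$\mu_1=\mu(A_1),\qquad k_1=k(A_1),\qquad k_2=\max\Big\{\frac{2n_2-2}{\mu_2},\frac12\Big\}.$$

\emph{Step 1. It is enough to prove that}
\begin{equation}\label{budget}
k_1+k_2\le2+42\delta.
\end{equation}
Let $g_1$ be the genus of the irreducible curve $\E_{A_1,B}$, and let $\rho_y=\sigma_{B(y)}^{b_y}$. For $\tau\in\langle\rho_y\rangle$, the number $|\supp\tau|-n_2|\supp\bar\tau|$ is non-negative, and it is at least $\mu_2$ if $\tau\ne1$ and $\bar\tau=1$. So \eqref{burn} gives
$$\ind\bar\rho_y\ge\mu_1\Big(1-\frac1{\ord\bar\rho_y}\Big),\qquad
\ind\rho_y-n_2\ind\bar\rho_y\ge\mu_2\Big(\frac1{\ord\bar\rho_y}-\frac1{\ord\rho_y}\Big).$$
Summing over $y$ and using \eqref{R} and \eqref{RH}, we get
$$2+m\delta\le2-\chi(B^*\OO)\le k_1+\frac{2g_1}{\mu_1}+\frac{2g-2-n_2(2g_1-2)}{\mu_2}.$$
The right side is linear in $g_1$, and $0\le g_1\le1+(g-1)/n_2$. At the left endpoint it is at most $k_1+k_2+2g/\mu_2$. If $g=0$, only this endpoint occurs. If $g\ge1$, the value at the right endpoint is at most $k_1+(g+1)/2\le k_1+k_2+g/2$. Now $1/2\le21\delta$, and $2/\mu_2\le21\delta$ by Lemma \ref{easy}. Thus $2+m\delta\le k_1+k_2+21\delta g$, which proves the claim.

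\smallskip
\emph{Step 2. Bounds for $k_2$.}
The minimum $\mu_2$ is attained by an element of prime order $p$, which we may take to be $\rho=\sigma_c^{\nu(c)/p}$, where $p\nu'(c)\mid\nu(c)$. Choose a block on which $\rho$ is non-trivial. It belongs to a cycle of $\bar\sigma_c$, say of length $a$, which corresponds to a point $w\in A_1^{-1}(c)$ with $\deg_wA_1=a$. Let $\tau$ be the local monodromy of $A_2$ at $w$. On each of these $a$ blocks, $\rho$ acts as a conjugate of $\tau'=\tau^{\nu(c)/(pa)}\ne1$. Hence $\mu_2\ge a|\supp\tau'|$. Moreover, $a\ord\tau$ divides $\nu(c)$ but not $\nu(c)/p$, so $a\ord\tau$ and $\nu(c)$ contain the same power of $p$.

Lemmas \ref{sph} and \ref{prim} now give the following.
\begin{enumerate}
\item[(A)] We have $k_2\le\max\{3/a,1/2\}$. Moreover, $k_2\le\max\{2/a,1/2\}$, unless either $\OO^{A_2}$ has signature $(2,3,4)$ and $\tau$ is a transposition, or it has signature $(2,3,5)$ and $p\le3$. In the last case $k_2\le8/3$.
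\item[(B)] If $p=2$ and $4\mid\nu(c)$, then $k_2\le2$, and $k_2\le3/2$ unless $a=1$. Indeed, either $a$ is even or $\ord\tau=4$.
\item[(C)] If $p=2$ and $8\mid\nu(c)$, or if $p=3$ and $9\mid\nu(c)$, then $k_2\le1$. Indeed, either $a\ge3$, or $a=2$ and $\ord\tau=4$.
\end{enumerate}
Note also that $\OO^{A_2}$ divides $A_1^*\OO$.

\smallskip
\emph{Step 3. Proof of \eqref{budget} for Euclidean $A_1$.}
We use Lemma \ref{euc} and the inequality $\delta\ge1/\nu'(c)-1/\nu(c)$. If $\nu'(c)\le3$, then $\delta\ge1/6$ and $k_1+k_2\le8$. If $\nu'(c)=4$, then $\delta\ge1/8$ and $k_1+k_2<7$. In both cases \eqref{budget} holds.

Let $\nu'(c)=6$, so that $2+42\delta\ge11/2$. If $k_1=5$, then $a=6$ and $k_2=1/2$. Otherwise $k_1<4$. If $\nu(c)\ge24$, then $\delta\ge1/8$ and we conclude as before. If $\nu(c)=18$, then $k_2\le1$ by (C). If $\nu(c)=12$, then by (B) either $k_2\le3/2$, or $a=1$ and $k_2\le2$. In the last case $k_1<3$ by Lemma \ref{euc}(c). So \eqref{budget} always holds.

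\smallskip
\emph{Step 4. Proof of \eqref{budget} for spherical $A_1$.}
Here $k_1+k_2\le6$, so we may assume that the signature of $\OO$ is in \eqref{list}.

Suppose that $\OO'$ has signature $(j,j)$. Then $j$ divides two indices of $\OO$, so $j\le3$. If $j=3$, then $\delta\ge1/18$ and $k_1+k_2\le4/3+3\le2+42\delta$. If $j=2$, then $k_1=1$, which suffices unless $\OO$ has signature $(2,3,8)$. In that case $\nu(c)$ is $3$ or $8$, so $k_1+k_2\le1+8/3<15/4=2+42\delta$.

Otherwise $\OO'$ has the same three cone points as $\OO$. In particular, $\nu(c)$ is composite. We go through the possible signatures of $\OO$.

\emph{Signature $(2,3,8)$}, with $2+42\delta=15/4$. Here $\OO'$ has signature $(2,3,2)$ or $(2,3,4)$, and $k_2\le1$ by (C). Either $k_1\le11/4$, or $A_1$ has degree $4$ and group $S_4$. In the latter case $a=4$, so $k_1+k_2\le3+3/4$.

\emph{Signature $(2,3,9)$}, with $2+42\delta=13/3$. Here $k_1+k_2\le4$ by (C).

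\emph{Signature $(2,4,5)$}, with $2+42\delta=41/10$. Here $\OO'$ has signature $(2,2,5)$, so $k_1\le2$, and $k_2\le2$ by (B).

\emph{Signature $(2,3,10)$}, with $2+42\delta=24/5$. Here $\OO'$ has signature $(2,3,2)$ or $(2,3,5)$, so $k_1\le8/3$, and it suffices to show that $k_2\le2$. In the first case this holds because $p=5$. In the second case, $\OO^{A_2}$ cannot have signature $(2,3,4)$, as no index of $\OO$ is divisible by $4$. If it had signature $(2,3,5)$, then $A_1$ would have unramified points over the points of indices $3$ and $10$. A point stabilizer in the monodromy group $A_5$ of $A_1$ would then have order divisible by $15$, which is impossible for a proper subgroup. So $k_2\le2$ by (A).

\emph{Signatures $(2,3,12)$, $(2,4,6)$, $(3,3,4)$}, with $2+42\delta=11/2$. If \eqref{budget} fails, then $k_1,k_2>5/2$. By (A) and (B), $\OO^{A_2}$ has signature $(2,3,4)$, $p=2$, and $4\nmid\nu(c)$. Hence $\OO$ has signature $(2,4,6)$, $\nu(c)=6$, and $\nu'(c)=3$. By Lemma \ref{sph}, $A_1$ has group $S_4$ and degree $4$ or $12$. In these actions elements of order $4$ have no fixed points. So no index of $A_1^*\OO$ is divisible by $4$, a contradiction.
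\end{proof}

\subsection{Indecomposable functions}

For an orbifold $\OO=(\PP,\nu)$, put
$$\Delta(\OO)=\chi(\OO)-\chi(A^*\OO)=R_A(\OO)-(n-1)\chi(\OO).$$
This is a sum of local terms: $\Delta(\OO)=\sum_c\Delta_c(\nu(c))$, where
\begin{equation}\label{local}
b\,\Delta_c(b)=\sum_{x\in A^{-1}(c)}\big(b-\gcd(\deg_xA,b)\big)-(b-1).
\end{equation}

For each $c$, list the points of $B^{-1}(c)$ as $y_1(c),\dots,y_m(c)$, where each point $y$ is repeated $b_y$ times. Let $\OO_j$, $1\le j\le m$, be the orbifold whose index at $c$ is $b_{y_j(c)}$.

\begin{lemma}\label{aver}
The orbifolds $\OO_j$ divide $\OO^B$, and
$$\sum_j\chi(\OO_j)=2,\qquad \sum_jR_A(\OO_j)=2g-2+2n,\qquad \sum_j\Delta(\OO_j)=2g.$$
\end{lemma}

\begin{proof}
The divisibility is clear. Since $y$ is listed $b_y$ times, the first sum equals $2m-\sum_y(b_y-1)=2$. For the same reason the second equals $\sum_y\ind\sigma_{B(y)}^{b_y}$, and \eqref{RH} applies. The third equality follows from the first two.
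\end{proof}

\begin{lemma}\label{pos}
Let $A$ be indecomposable and non-special, and let $\theta:\PP\to\PP$ be a Galois covering. Then $\E_{A,\theta}$ is irreducible and $\Delta(\OO^\theta)=2g(\E_{A,\theta})/\deg\theta\ge0$.
\end{lemma}

\begin{proof}
Since $\theta$ is Galois, reducibility would mean that the field extensions defined by $A$ and $\theta$ intersect non-trivially. As $A$ is indecomposable, it would then be a left factor of $\theta$, and hence spherical. Now apply Lemma \ref{aver} to $B=\theta$, for which all $\OO_j$ equal $\OO^\theta$.
\end{proof}

\begin{proposition}\label{indec}
Suppose that $A$ is indecomposable, $B$ is non-special, $m\ge n$, and $m>21g+42$. Then condition \textup{(ii)} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{easy}, $n\ge6$ and the signature of $\OO^A$ is not $(2,3,7)$. Put
$$\kappa=\min\{7,\,7(n-1)/15\}.$$
Then $\kappa\ge7/3$ and $n-1-\kappa\ge8\kappa/7$, the latter with equality for $n\le16$. If every orbifold satisfied $\Delta(\OO)\ge\kappa(1/21-\chi(\OO))$, Lemma \ref{aver} would give $2g\ge\kappa(m/21-2)>2g$. Hence there is an orbifold $\OO$ such that, with $X=\chi(\OO)$,
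\begin{equation}\label{bad}
\Delta(\OO)<\kappa\Big(\frac1{21}-X\Big),\quad\text{or equivalently}\quad
R_A(\OO)<(n-1-\kappa)X+\frac\kappa{21}.
\end{equation}

If $X\le-1/24$, then \eqref{bad} gives $R_A(\OO)<0$, which is impossible. If $X=-1/42$, it gives $R_A(\OO)<\kappa/49\le1/7$. By \eqref{R}, this forces $R_A(\OO)=0$, and so $\OO^A=\OO$ has the excluded signature $(2,3,7)$. If $X=0$, then \eqref{bad} contradicts \eqref{third}. Thus $X>0$.

If $\OO$ has three cone points, then $\OO=\OO^\theta$ for a Galois covering $\theta$ of the sphere by itself, so $X<1/21$ by Lemma \ref{pos}. This leaves three cases.

\medskip
\noindent\textbf{Case 1: $\OO$ has signature $(2,3,5)$.}
Here $X=1/30$, so $\Delta(\OO)<1/10$ and $g(\E_{A,\theta})\le2$. The curve $\E_{A,\theta}$ is a Galois covering of the $x$-line with group $A_5$ and orbifold $A^*\OO$. Its genus is not one, because finite groups acting faithfully on a torus are solvable. It is not two, because no orbifold on the sphere has $\chi=-1/30$. So the genus is zero, $A^*\OO$ has signature $(2,3,5)$, and
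$$R_A(\OO)=(n-1)/30.$$

Let $\ell(c)$ be the index function of $\OO$. If $\ell(c)>1$, exactly one cycle of $\sigma_c$ has length not divisible by $\ell(c)$. In particular $n$ is odd, so $n\ge7$, and $\Delta_c(\ell(c))=0$ for all $c$. Moreover,
\begin{equation}\label{cycle}
\sigma_c\text{ has a cycle of length divisible by }\ell(c),
\end{equation}
since otherwise $\sigma_c$ is an $n$-cycle and $R_A(\OO)\ge(n-1)/5$.

For $y\in\PP$ write $c=B(y)$, $b=b_y$, $\ell=\ell(c)$, and put
$$s_y=b\,\Delta_c(b)-\frac{20}7\Big(\frac b\ell-1\Big).$$
By Lemma \ref{aver}, $\sum_yb\Delta_c(b)=2g$ and $\sum_y(b/\ell-1)=m/30-2$. Therefore
\begin{equation}\label{sy}
\sum_ys_y=2g-\frac{2m}{21}+\frac{40}7<\frac{12}7.
\end{equation}
Clearly $s_y=0$ if $b=\ell$. We claim that $s_y>6/7$ otherwise. Let $\OO_y$ be obtained from $\OO$ by changing the index at $c$ to $b$. Then $\Delta(\OO_y)=\Delta_c(b)$.

Let $b>\ell$. Then $-b\chi(\OO_y)=b/\ell-b/30-1\ge5b/(6\ell)-1\ge0$. Since $n-1\ge6$, we get $b\Delta_c(b)\ge\ind\sigma_c^b+5b/\ell-6$, that is,
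$$s_y\ge\ind\sigma_c^b+\frac{15b}{7\ell}-\frac{22}7.$$
If $b\ge2\ell$, this is at least $8/7$. If $\ell<b<2\ell$, then $\ell\ge2$ and $\ind\sigma_c^b\ge\ell-1$ by \eqref{cycle}. Hence $s_y\ge\ell-2+15/(7\ell)>1$.

Let $b<\ell$. Then $\Delta_c(b)\ge0$: this is trivial for $b=1$ and follows from Lemma \ref{pos} for $b\ge2$. So $s_y\ge20/21$ if $b/\ell\le2/3$. In the remaining case $(b,\ell)=(4,5)$, it is enough to show that the integer $4\Delta_c(4)$ is non-zero. If it were zero, then by \eqref{local} all cycles of $\sigma_c$ but one would have lengths divisible by $4$. A cycle of length $a$ contributes to $\ind\sigma_c^5$ at least $3a/4$ if $4\mid a$, and at least $3(a-5)/4$ in any case. Thus $3(n-5)/4\le5R_A(\OO)=(n-1)/6$, which is false for $n\ge7$. The claim is proved.

By \eqref{sy}, we have $b_y=\ell(B(y))$ for all $y$ with at most one exception. So the pullback of the covering $\theta$ by $B$ has at most one branch point, and is therefore trivial. This means that $B=\theta\circ C$ for a rational function $C$. Since $C$ has at most one critical point, $\deg C=1$. Then $B$ is special, a contradiction.

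\medskip
\noindent\textbf{Case 2: $\OO$ has signature $(2,2,j)$ with $j>21$.}
Place the cone points at $1,-1,\infty$ in this order. Put $\alpha_c=\frac12\ind\sigma_c^2$ for $c=\pm1$, put $\alpha_c=\ind\sigma_c$ for the other $c\in\C$, and let $\alpha=\sum_{c\in\C}\alpha_c$. For $c=\pm1$, let $e_c$ be the number of cycles of $\sigma_c$ of odd length, so that
$$\ind\sigma_c=\alpha_c+(n-e_c)/2.$$
Let $e=e_1+e_{-1}$, and let $h$ be the number of poles of $A$. Define $\beta_c,\beta,e',h'$ for $B$ in the same way as $\alpha_c,\alpha,e,h$. The Riemann--Hurwitz formula gives
$$\alpha=h+e/2-2,\qquad\beta=h'+e'/2-2.$$
The integers $\alpha$ and $\beta$ are positive, since $A$ and $B$ are non-special. Also $e\le2\alpha+2$. By \eqref{bad}, $\alpha\le R_A(\OO)<(n-1)/21$, so
$$n\ge21\alpha+2\ge23.$$

For $c=\pm1$ we have
$$\ind\sigma_c^b\ge
\begin{cases}
\alpha_c\big(b-2(b-2)\big),& b\text{ even},\\
\alpha_c\big(b-2(b-1)\big)+(n-e_c)/2,& b\text{ odd}.
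\end{cases}$$
Indeed, this is an equality for $b=1,2$ and is trivial for even $b\ge4$. For odd $b\ge3$, the cycles of even length alone contribute at least $(n-e_c)/2-\alpha_c$. For the other $c\in\C$, obviously $\ind\sigma_c^b\ge\alpha_c(b-4(b-1))$. Substituting these bounds in \eqref{RH} and using $\sum_c\alpha_c\beta_c\le\alpha\beta$, we obtain
\begin{equation}\label{dih}
2g-2+2n\ge\alpha(m-4\beta)+\frac{e'}2(n-e)+\sum_{B(y)=\infty}\ind\sigma_\infty^{b_y}.
\end{equation}

Lemma \ref{pos}, applied to $\theta=\frac12(z^b+z^{-b})$, says that $\ind\sigma_\infty^b\ge n-1-\alpha b$ for all $b\ge1$. So the last sum in \eqref{dih} is at least $h'(n-1)-\alpha m$, and
$$2g-2+2n\ge(\beta+2)(n-2\alpha-2)-4\alpha\beta.$$
It follows that $2g\ge\beta(n-10\alpha-4)\ge\beta n/3$. Hence $n\le6g$ and $\beta\le6g/23$. On the other hand, dropping the last two terms of \eqref{dih} gives $m\le4\beta+2g+2n\le16g$, a contradiction.

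\medskip
\noindent\textbf{Case 3: $\OO$ has at most two cone points.}
Since $\Delta(\OO)\ge X-2$, inequality \eqref{bad} gives
\begin{equation}\label{X}
X<\frac{2+\kappa/21}{\kappa+1}<\frac23.
\end{equation}
So there are exactly two cone points, which we place at $0$ and $\infty$. Let $r+2$ be the number of distinct zeros and poles of $A$, and let $r'+2$ be the same number for $B$. Then
$$r=\sum_{c\ne0,\infty}\ind\sigma_c\le R_A(\OO),$$
and $r,r'\ge1$ because $A$ and $B$ are non-special. Since $A$ is indecomposable, the multiplicities of its zeros and poles have no common divisor greater than one.

We first bound $r$. If $n\ge16$, then \eqref{bad} and \eqref{X} give $r<7n/24-2$. If $n\le16$, they give
$$r<\frac87\cdot\frac\kappa{\kappa+1}\Big(2+\frac\kappa{21}\Big)+\frac\kappa{21}\le\frac83.$$
Let $n\le9$. If $A^*\OO$ had no cone points, the two indices of $\OO$ would be coprime divisors of $n$. This forces $n=6$ and $X=5/6$, contrary to \eqref{X}. Hence $\Delta(\OO)\ge X-3/2$, and the summand $2$ in the last display can be replaced by $3/2$. As $\kappa<4$, this gives $r<2$. To summarize,
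\begin{equation}\label{rn}
r=2\ \Rightarrow\ n\ge10,\qquad\quad r\ge3\ \Rightarrow\ n\ge18\ \text{ and }\ n-2r>\frac{5n}{12}+4.
\end{equation}

Let $T$ be the sum of $\ind\sigma_{B(y)}^{b_y}$ over the zeros and poles $y$ of $B$. Every $c\ne0,\infty$ has at least $m-2r'$ simple preimages under $B$. So \eqref{RH} and $m>21g+42$ imply
\begin{equation}\label{I}
T+r(m-2r')<2n+\frac{2m}{21}-6.
\end{equation}
Using $\gcd(\deg_xA,b)\le b$ in \eqref{ind}, we see that $T\ge(r'+2)n-(r+2)m$. Hence
\begin{equation}\label{II}
r'(n-2r)<\frac{44m}{21}.
\end{equation}
Recall that $m\ge43$ and $m\ge n$.

\smallskip
\emph{Suppose that $r\ge3$.} By \eqref{rn}, $n-2r\ge12$, so $r'<11m/63$ by \eqref{II}. Then \eqref{I} gives $13m/7<2n-6$, whence $n\ge43$. Now \eqref{rn} gives $n-2r\ge22$, so $r'<2m/21$, and \eqref{I} gives $7m/3<2n$. This contradicts $m\ge n$.

\smallskip
\emph{Suppose that $r=2$.} From \eqref{I} and \eqref{II} we get
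\begin{equation}\label{r2}
m(20n-168)<21(n-3)(n-4).
\end{equation}
As $n\ge10$ and $m\ge43$, this implies $21n^2-1007n+7476>0$. The polynomial is negative at $10$ and at $38$, so $n\ge39$. For such $n$, inequality \eqref{r2} gives $m<9n/8$. Then $r'\le2$ by \eqref{II}, and \eqref{I} gives
$$T<2n/21+2<n/6.$$
Consequently, if a zero of $A$ has multiplicity $a\ge n/3$, then $a$ divides the multiplicities of all zeros of $B$, and so $a\mid m$. The same holds for poles.

Assume that $A$ has two zeros, of multiplicities $a_1\ge a_2$, and two poles. Since $m/3<n/2\le a_1<m$, we have $a_1=m/2$. Then $a_2=n-m/2>m/3\ge n/3$, so $a_2=m/2$. The same argument applies to the poles. Thus all four multiplicities are equal, which is impossible.

Otherwise we may assume that $A$ has one pole and three zeros, of multiplicities $a_1\ge a_2\ge a_3$. Then $m=n$ and $B$ has one pole, hence at least two zeros. The number $a_1$ equals $n/2$ or $n/3$, and the latter would make all multiplicities divisible by $n/3$. So $a_1=n/2$, and $B$ has two zeros of multiplicity $n/2$. We have $n/4\le a_2<n/2$. If $a_2\nmid n/2$, then $T\ge a_2\ge n/4$, which is false. Thus $a_2=a_3=n/4$, and all multiplicities are divisible by $n/4$. This is again impossible.

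\smallskip
\emph{Therefore $r=1$.} After M\"obius transformations preserving the set of values $\{0,\infty\}$, we have $A=z^a(z-1)^b$ with $a>b$ coprime and $a+b=n$. The signature of $\OO^A$ is $(2,ab,n)$, and $\mu(A)=2$. As $ab\ge n-1$, inequality \eqref{mu2} gives
$$m\Big(\frac{19}{21}-\frac4{n-1}\Big)<2n-10.$$
The function $43\big(\frac{19}{21}-\frac4{n-1}\big)-2n+10$ is concave and is positive at $n=6$ and $n=19$. Hence $n\ge20$, and then $m<3(n-5)$.

Let $u_1\ge\dots\ge u_l$ be the multiplicities of the zeros of $B$, and $v_1\ge\dots\ge v_h$ those of its poles. Thus $r'=l+h-2$. Put
$$t_j=n-\gcd(a,u_j)-\gcd(b,u_j),\qquad V=\sum_j\big(v_j-\gcd(n,v_j)\big).$$
Then $T+m=\sum_jt_j+hn+V$, and \eqref{I} becomes
\begin{equation}\label{W}
W:=(h-2)(n-2)+V+\sum_{j=1}^l(t_j-2)<\frac{2m}{21}-6<\frac{2n}7-7.
\end{equation}
If $t_j\le1$, then $a\mid u_j$, and either $b\mid u_j$ or $b=2$. In both cases $u_j\ge n-2$, which can happen for at most two indices $j$. So any partial sum of the numbers $t_j-2$ is at least $-4$. In particular, $h\ge3$ would give $W\ge n-6$, contrary to \eqref{W}.

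Let $h=2$. If $v_1\nmid n$, then $W\ge m/4-4$, contrary to \eqref{W}. So $v_1\mid n$ and $m\le2n$. If $a\nmid u_j$ for some $j$, then $W\ge a/2-6>m/8-6$, again contrary to \eqref{W}. So $a$ divides all $u_j$, and $m\in\{2a,3a\}$. Since $a$ is coprime to $b$ and to $n$, we get $t_1\ge b-3$ and $\gcd(n,m)\le3$. In particular $m>n$, so $v_1=n$ and $v_2=m-n$. Then
$$W\ge(m-n-3)+(b-5)-4=m-a-12\ge m/2-12,$$
which also contradicts \eqref{W}.

Thus $h=1$, and $l\ge2$. Put $\epsilon_j=u_j+1-\gcd(a,u_j)-\gcd(b,u_j)$. The two subtracted numbers are coprime divisors of $u_j$. Hence $\epsilon_j\ge0$, and $\epsilon_j\ge u_j/2-1$ unless $u_j$ divides $a$ or $b$. In this notation,
$$W=(l-1)(n-3)-1-\gcd(n,m)+\sum_j\epsilon_j.$$
If $l\ge3$, then $W\ge n-7$. If $n\nmid m$, then $W\ge n/2-4$. Both contradict \eqref{W}. So $l=2$, $n\mid m$, and $\epsilon_1<2m/21-2$. Since $u_1\ge m/2$, it follows that $u_1$ divides $a$ or $b$. But $u_1\ge n/2$, so $u_1=a$. Finally, $m\le2a<2n$ gives $m=n$ and $u_2=b$.

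Hence, after a M\"obius change of variable, $B=\lambda z^a(z-1)^b$. Here $\lambda\ne1$ because $\E_{A,B}$ is irreducible.
\end{proof}

\subsection{End of the proof}

Assume that $m>21g+42$. By Proposition \ref{Bspecial}, we may assume that $B$ is non-special, and we must prove (ii). This condition is symmetric in $A$ and $B$, so, exchanging them if necessary, we may also assume that $n\le m$. We argue by induction on $n$. If $A$ is indecomposable, Proposition \ref{indec} applies.

Otherwise write $A=A_1\circ A_2$ with $\deg A_1\ge2$ and $A_2$ indecomposable. The curve $E_1=\E_{A_1,B}$ is irreducible of genus at most $g$. If $A_1$ were non-special, the induction hypothesis would give $m=\deg A_1<n$. So $A_1$ is special.

Let $F:E_1\to\PP$ be the projection of degree $m$. Then $\E_{A,B}$ is the fiber product of $A_2$ and $F$. Suppose that $A_2$ is non-special. By Lemma \ref{easy}, $E_1$ has genus zero, so $F$ is a rational function. It is non-special, because $\chi(\OO^F)=\chi(A_1^*\OO^B)<0$ by \eqref{R}. The induction hypothesis gives $m=\deg A_2<n$, which is false.

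So $A_1$ and $A_2$ are both special, contrary to Proposition \ref{comp}. This proves Theorem \ref{main}, except for its last assertion, which is proved in Section \ref{eq}. \qed

\section{Proof of Theorem \ref{series}}

Let $A$ be non-special, $g=0$, and $m>60$. We show that $m\le2n-2$. By Theorem \ref{main}, one of (i), (ii) holds, and in case (ii) we have $m=n$.

In case (i), the signature of $\OO^B$ is $(m,m)$ or $(2,2,j)$. Since $A$ is non-special, either it has a critical value that is not a cone point of $\OO^B$, or the signature is $(2,2,j)$ and $\sigma_c^2\ne1$ at one of the two points of index $2$. In the latter case $\ind\sigma_c^2\ge2$, because $\sigma_c^2$ is even. In either case, \eqref{R} gives $R_A(\OO)\ge1$ for every $\OO$ dividing $\OO^B$. So $2n-2\ge m$ by Lemma \ref{aver}.

Special functions are bases of series by \cite[Theorem 1.1]{cur}. The sharpness is shown in Section \ref{exc}. \qed

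\section{Examples}

\subsection{The exceptional curves}\label{exc}

The birational transformation $v=x/y$, $w=(x-1)/(y-1)$ takes the curve in (ii) to the curve $v^aw^b=\lambda$. Since $\lambda\ne0,1$, no component is contracted. So the curve in (ii) is irreducible of genus zero. The function $A$ is non-special for $a+b\ge5$.

Now let $\theta$ be the quotient map of a finite group $\Gamma$ of M\"obius transformations, and let $F$ be a rational function of degree $n$ commuting with $\Gamma$. As in \cite[Section 4]{cur}, there is a rational function $A$ of degree $n$ with $A\circ\theta=\theta\circ F$. No non-identity element of $\Gamma$ fixes $F$, so $\C(\theta,F)=\C(z)$. Hence $\E_{A,\theta}$ is irreducible of genus zero, and $A^*\OO^\theta=\OO^\theta$.

For $j\ge7$, take
$$\theta=\frac12\Big(z^j+\frac1{z^j}\Big),\qquad F=\frac{z(z^j+2)}{2z^j+1}.$$
Then $n=j+1$ and $\deg\theta=2n-2$. The poles of $A$ have orders $j$ and $1$, so $\OO^A$ has a point of index $j$. A special function with this property has degree $j$ or $2j$. So $A$ is non-special.

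Next take $\Gamma=A_5$ and the equivariant function $F$ of degree $11$ constructed in \cite{dm}. Then $\deg\theta=60$ and $R_A(\OO^\theta)=1/3$. The argument for \eqref{cycle} shows that $\OO^\theta$ divides $\OO^A$, and these orbifolds differ because $R_A(\OO^\theta)\ne0$. So $\chi(\OO^A)<0$. Thus both terms in Theorem \ref{series} are optimal.

\subsection{Equality in every genus}\label{eq}

Let $\Lambda=\langle s,t\mid s^2=t^7=(ts)^3=1\rangle$. By the Riemann existence theorem, finite transitive $\Lambda$-sets correspond to branched coverings $f$ of the sphere for which $\OO^f$ divides a fixed orbifold of signature $(2,3,7)$. A fiber product is irreducible exactly when the product of the two $\Lambda$-sets is transitive.

Let $\Omega=\mathbb Z/7$ with $t(i)=i+1$ and $s=(2\,6)(4\,5)$, so that $ts=(0\,1\,2)(3\,4\,6)$. The corresponding covering has genus zero, so it is a non-special rational function $A$ of degree $7$. The permutations $s$ and $t$ preserve the set of lines $\{i,i+1,i+3\}$ of the Fano plane. They generate a subgroup of order divisible by $42$ in the simple group $\mathrm{PSL}_3(2)$ of order $168$, and hence the whole group.

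Let $D$ be a transitive $\Lambda$-set of size $m$ on which $t$ and $ts$ have no fixed points and $s$ has $e$ fixed points. By the Riemann--Hurwitz formula, $D$ defines a rational function $B$ if and only if $m=21(e-4)$. Such a function is non-special. If moreover $D\times\Omega$ is transitive, then \eqref{RH} gives $2g+12=2e$, so that
$$m=21g+42.$$
It remains to construct such a set $D$ of each size $21j$, $j\ge2$. We use Higman's method of joining coset diagrams along handles, as developed by Conder \cite{con}. A \emph{handle} is a pair $(v,tv)$ of fixed points of $s$.

\smallskip
\emph{Even $j$.} Let $\Lambda$ act on $\mathbb P^1(\mathbb F_{13})$ by $s(v)=-v$ and $t(v)=1+1/v$. This action is transitive and factors through $\mathrm{PSL}_2(13)$. The element $t$ has two cycles of length $7$, each of $s$ and $ts$ has two fixed points, and $(0,\infty)$ is a handle. We obtain a rational function $B_0$ of degree $14$.

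Let $C_1$ be the cyclic covering of degree $3$ branched at the two points corresponding to the fixed points of $ts$. In the $\Lambda$-set of $B_0\circ C_1$, the elements $t$ and $ts$ have no fixed points, and the six fixed points of $s$ form three handles. Keep one handle, and consider the elliptic curve that is the double covering branched at the other four points. An isogeny of degree $j/2$ onto this curve induces a rational function $C_2$ of degree $j/2$. It has solvable monodromy group and is ramified only over these four points, with local degrees at most two.

The function $B=B_0\circ C_1\circ C_2$ defines a $\Lambda$-set $D$ of size $21j$ with a handle, on which $t$ and $ts$ have no fixed points. Its monodromy group has a solvable normal subgroup with quotient contained in $\mathrm{PSL}_2(13)$, whose order is not divisible by $8$. So it has no quotient isomorphic to $\mathrm{PSL}_3(2)$. Hence the Galois closures of $A$ and $B$ are linearly disjoint, and $D\times\Omega$ is transitive.

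\smallskip
\emph{Odd $j$.} Let $D$ be the set just constructed for $j-1$, with a handle $(v,tv)$. Let $\Phi$ be the transitive $\Lambda$-set of the $21$ flags of the Fano plane. A flag stabilizer has order $8$, so $t$ and $ts$ fix no flag. The element $s$ fixes five flags, among them the handle
$$w=(0,\{6,0,2\}),\qquad tw=(1,\{0,1,3\}).$$
On $D'=D\sqcup\Phi$ put $\pi=(v\ w)(tv\ tw)$, $s'=s\pi$, and $t'=t\pi$. Then $s'$ is an involution, $t's'=ts$, and all cycles of $t'$ have length $7$. So $D'$ is a transitive $\Lambda$-set of size $21j$. The involution $s'$ has $(j+3)+5-4=j+4$ fixed points, so $D'$ defines a rational function.

To see that $D'\times\Omega$ is transitive, take an orbit and let $U_z\subset\Omega$ be its fiber over $z\in D'$. Since $tv=t's'v=s't'v$, we have
$$U_{tv}=tsU_v=stU_v.$$
So $U_v$ is invariant under $t^{-1}sts=(1\,5\,3\,4)(2\,6)$. Every orbit of this permutation is $s$-invariant. Hence $sU_v=U_v$, and then $sU_{tv}=U_{tv}$. Therefore the part of our orbit lying over $D$ is invariant under the original action of $\Lambda$, and so it equals $D\times\Omega$. Thus the orbit is all of $D'\times\Omega$. This completes the proof of Theorem \ref{main}.

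\begin{thebibliography}{99}

\bibitem{az1} R. Avanzi, U. Zannier, \emph{Genus one curves defined by separated variable polynomials and a polynomial Pell equation}, Acta Arith. 99 (2001), 227--256.

\bibitem{az2} R. Avanzi, U. Zannier, \emph{The equation $f(X)=f(Y)$ in rational functions $X=X(t)$, $Y=Y(t)$}, Compositio Math. 139 (2003), 263--295.

\bibitem{bt} Y. Bilu, R. Tichy, \emph{The Diophantine equation $f(x)=g(y)$}, Acta Arith. 95 (2000), 261--288.

\bibitem{con} M. Conder, \emph{Generators for alternating and symmetric groups}, J. London Math. Soc. (2) 22 (1980), 75--86.

\bibitem{dm} P. Doyle, C. McMullen, \emph{Solving the quintic by iteration}, Acta Math. 163 (1989), 151--180.

\bibitem{fr} M. Fried, \emph{On a theorem of Ritt and related Diophantine problems}, J. Reine Angew. Math. 264 (1973), 40--55.

\bibitem{fr2} M. Fried, \emph{Taming genus 0 (or 1) components on variables-separated equations}, arXiv:2208.09533.

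\bibitem{gt} R. Guralnick, J. Thompson, \emph{Finite groups of genus zero}, J. Algebra 131 (1990), 303--341.

\bibitem{har} W. Harvey, \emph{Cyclic groups of automorphisms of a compact Riemann surface}, Quart. J. Math. Oxford (2) 17 (1966), 86--97.

\bibitem{klw} K. Kallal, M. Lipman, F. Wang, \emph{Equal compositions of rational functions}, MIT PRIMES paper, 2015.

\bibitem{semi} F. Pakovich, \emph{On semiconjugate rational functions}, Geom. Funct. Anal. 26 (2016), 1217--1243.

\bibitem{cur} F. Pakovich, \emph{On algebraic curves $A(x)-B(y)=0$ of genus zero}, Math. Z. 288 (2018), 299--310; arXiv:1505.01007.

\bibitem{gen} F. Pakovich, \emph{On rational functions whose normalization has genus zero or one}, arXiv:1609.03482.

\bibitem{tame} F. Pakovich, \emph{Tame rational functions: decompositions of iterates and orbit intersections}, J. Eur. Math. Soc. 25 (2023), 3953--3978.

\bibitem{low} F. Pakovich, \emph{Lower bounds for genera of fiber products}, arXiv:2201.08231.

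\bibitem{ritt} J. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. 23 (1922), 51--66.

\bibitem{wang} F. Wang, \emph{Functional equations in complex analysis and number theory}, MIT PRIMES paper (mentor M. Zieve), 2016.

\end{thebibliography}

\end{document}
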